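\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\od}{\mathscr{D}}
\newcommand{\og}{\mathscr{G}rav}
\newcommand{\ol}{\mathscr{L}}
\newcommand{\oo}{\mathscr{O}}
\newcommand{\oc}{\mathscr{C}}
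\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Grav}{\mathrm{Grav}}
\newcommand{\Com}{\mathrm{Com}}

\title{On the gravity operad with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Westerland and Getzler--Kapranov models of the gravity operad both have versions over any commutative ring spectrum $R$. We show that they are equivalent if and only if $R$ is complex orientable, and that in general they differ by an explicit twist. This disproves Ward's conjecture on the Koszul dual of the Deligne--Mumford operad in spectra, and proves a corrected form of it. Over an ordinary ring $k$, we show that the gravity operad and the Deligne--Mumford operad are formal up to arity $N$ if and only if $(N-2)!$ is invertible in $k$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

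Getzler's gravity operad \cite{Get94,Get95} is made of the shifted homology groups $H_{*-1}(\M_{0,n+1})$ of the moduli spaces of smooth pointed curves of genus zero. Its composition maps have two origins, and each of them leads to a homotopical refinement.

The first is the action of the circle on the little $2$-disks operad $\od_2$. Westerland \cite{Wes08} showed that the operad in spectra $(\Sigma^\infty_+\od_2)^{hS^1}$ has the gravity operad as its homology. Extending scalars to a commutative ring spectrum $R$, we obtain an operad $\og^W_R$.

The second is the boundary of the Deligne--Mumford compactification $\Mb_{0,n+1}$. Getzler and Kapranov \cite{GK98} used residues of logarithmic forms along this boundary to build a chain model with complex coefficients. Up to a double operadic suspension $\Lambda^2$, this model is the Koszul dual of the operad of chains on $\Mb=\{\Mb_{0,n+1}\}$; see also \cite[\S 1.4]{AP17}. Since Ching's Koszul duality functor $K$ is defined in spectra \cite{Chi12}, this description makes sense over any $R$. It gives an operad $\og^{GK}_R$.

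Dupont and Horel \cite{DH18} proved that in characteristic zero the two chain models are formal and have the same homology, so that they are quasi-isomorphic. With integer coefficients, Rossi and Salvatore \cite{RS24} identified the chains on $\Mb$ with the Koszul dual of a cactus model of the gravity operad. In spectra, a duality of this kind was conjectured by Ching \cite[\S 5]{Chi12} and by Ward \cite[\S 4]{War19}. Ward's conjecture, in the form in which it is listed as an open problem in \cite[\S 1.1]{RS24}, says that $K(\Sigma^\infty_+\Mb)\simeq\Lambda^{-2}(\Sigma^\infty_+\od_2)^{hS^1}$. In other words, it predicts that the two models agree over the sphere spectrum. As for formality in positive characteristic, Cirici and Horel \cite{CH22} proved that $C_*(\Mb;\mathbb{F}_p)$ is formal through homological degree $2(p-2)$, which gives formality in arities $\leq p$.

In this paper we determine the coefficients for which each half of the theorem of Dupont and Horel remains true. Our first result (Theorem \ref{theo: twisted}) is an equivalence of operads in spectra
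\[K(\Sigma^\infty_+\Mb)\simeq(\Lambda^{-\C}\otimes\Sigma^\infty_+\od_2)^{hS^1},\]
in which the circle also rotates the two desuspension coordinates. Our second result (Theorem \ref{theo: comparison}) says exactly when this twist can be removed: \emph{the operads $\og^{GK}_R$ and $\og^W_R$ are equivalent if and only if $R$ is complex orientable}. Thus Ward's conjecture holds over $\Z$, $KU$, $MU$ and the Lubin--Tate spectra, and it fails over $KO$ and over the sphere, even after localization at any prime. We prove both results in a form that covers the Chen--Gibney--Krashen spaces of points in $\C^d$. Over $\Z$ this gives a chain level Koszul duality of the kind asked for in \cite{DHSS25}. Our third result (Theorems \ref{theo: formality} and \ref{theo: DM}) concerns an ordinary commutative ring $k$: \emph{the truncation to arities $\leq N$ of the gravity operad over $k$ is formal if and only if $(N-2)!$ is invertible in $k$, and the same is true for $C_*(\Mb;k)$}. In characteristic $p$, both operads are therefore formal up to arity $p+1$ and no further.

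We now describe the proofs and what they owe to earlier work. The idea of using the equivariant self-duality of the little disks operad, since established by Ching and Salvatore \cite{CS22}, is due to Ward. His route goes through the framed little disks and Drummond-Cole's theorem \cite{Dru14}. We use instead the map from the Fulton--MacPherson operad to $\Mb$, which becomes a homotopy quotient by the circle on bar constructions. The twist is then controlled by two spaces of maps to the commutative operad, which we compute from Lurie's theorem on quasi-units. For formality, we use the comparison to transport the Galois action from $\Mb$ to the gravity operad. The weight argument of \cite{CH22,DrH21} then removes all the $p$-adic obstructions in arities $\leq p+1$ except one. The last one vanishes because a $p$-cycle has a fixed point in $\M_{0,p+2}$. In the next arity a $p$-cycle acts freely, and this prevents formality, as it does for the little disks operads in arity $p$ \cite{BH21}. We assemble the primes with Kaledin's Euler derivation argument \cite{Kal07,Emp24}.

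\subsection*{Notations and conventions}

Operads have components in arities $n\geq 2$ only; equivalently, they are reduced. The vertices of our trees have at least two inputs, and an $n$-tree has leaves $1,\ldots,n$. For an operad $P$, we write $P(t)$ for the product of the components of $P$ over the vertices of a tree $t$.

The letter $R$ denotes an $E_\infty$-ring spectrum and $\Sph$ the sphere spectrum. We put $R[X]=R\wedge X_+$ for a space or a topological operad $X$. We denote by $\Op_R$ the $\infty$-category of operads in $R$-modules. It is presented by strict operads and aritywise weak equivalences, and for an ordinary commutative ring $k$ it is the homotopy theory of dg operads (see \cite{PS18} and \cite[Theorem 7.1.2.13]{Lur17}). Limits and filtered colimits in $\Op_R$ are computed aritywise. The aritywise tensor product is denoted by $\otimes$; its unit is $\one=R[\Com]$, where $\Com(n)$ is a point. All constructions are derived.

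We write $G=S^1$. An object with a $G$-action is a functor out of $BG=\C P^\infty$, so equivariant equivalences are detected on underlying objects. Let $\gamma$ be the universal line bundle on $BG$. We call $R$ \emph{complex orientable} if $\gamma$ has a Thom class in $R$-cohomology; no compatibility with the $E_\infty$-structure is required. Finally, we fix $d\geq 1$ and let $G$ act on $V=\C^d$ by scalar multiplication. The gravity operad is the case $d=1$.

\section{The Westerland model}

\subsection{The spectral model}

For a finite set $I$, let $C(I)$ be the space of injections $I\to V$ modulo translations and positive dilations. Restriction to subsets embeds it in the product of spheres
\[\prod_{S\subset I,\ |S|\geq 2}\big((V^S/V)-\{0\}\big)/\R_{>0}.\]
Its closure is the Fulton--MacPherson space $FM(I)$, a compact manifold with corners with interior $C(I)$, on which $G$ acts freely. For $i\in I$, let $\pi:(I-\{i\})\sqcup J\to I$ be the map that collapses $J$ to $i$. The formula
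\begin{equation}\label{eqn: composition}
(x\circ_i y)_S=\begin{cases} y_S&\text{if } S\subset J,\\ \pi^*x_{\pi(S)}&\text{otherwise}\end{cases}
\end{equation}
makes $FM$ an operad with a $G$-action. It is equivariantly equivalent to the little disks operad $\od_{2d}$ \cite{Sal01,CS22}.

\begin{defi}
The \emph{Westerland model} over $R$ is the operad $\og^W_R=R[FM]^{hG}$.
\end{defi}

\begin{prop}\label{prop: norm}
There are $\Sigma_n$-equivariant equivalences $\og^W_R(n)\simeq\Sigma R[C(n)/G]$, and the map $R\wedge\og^W_\Sph\to\og^W_R$ is an equivalence of operads.
\end{prop}

\begin{proof}
The norm map $\Sigma X_{hG}\to X^{hG}$ of \cite{Kle01} and the map $R\wedge X^{hG}\to(R\wedge X)^{hG}$ are natural transformations between exact functors of a spectrum $X$ with $G$-action. Both are equivalences for $X=\Sph[G]\simeq\Sigma\Map(G_+,\Sph)$. Hence they are equivalences for $X=\Sph[FM(n)]$, which is built from finitely many free cells.
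\end{proof}

\subsection{Homology}

In this subsection $d=1$, so that $C(n)/G=\M_{0,n+1}$. For a commutative ring $k$, we put $\Grav_k=H_*(\og^W_k)$. The next proposition is due to Getzler \cite{Get94} in characteristic zero, and we check that his argument works over $k$.

\begin{prop}\label{prop: generators}
We have $\Grav_k=\Grav_\Z\otimes k$. The module $\Grav_k(n)$ is free of finite rank and lies in degrees $1,\ldots,n-1$. Its part of degree $1$ is free on the class $g_n$ of a point of $\M_{0,n+1}$. The elements $g_n$ generate the operad $\Grav_k$.
\end{prop}

\begin{proof}
The space $\M_{0,n+1}$ is the complement of a hyperplane arrangement in $\C^{n-2}$. It is thus connected, and its integral homology is free of finite rank and lies in degrees $\leq n-2$. By Proposition \ref{prop: norm}, only the last claim remains.

Let $\Delta$ be the action of the fundamental class of $G$ on $H_*(FM;k)$. It is a derivation of this operad, of square zero. Since $C(n)\cong G\times\M_{0,n+1}$ as a $G$-space, the map $\Grav_k\to H_*(FM;k)$ is injective and has the same image as $\Delta$. With a suitable choice of signs it sends $g_n$ to $\Delta\mu_n$, where $\mu_n$ is the class of a point of $FM(n)$. By \cite{Coh76}, the operad $H_*(FM;k)$ is spanned by the products $\mu_j(\lambda_1,\ldots,\lambda_j)$, where each $\lambda_i$ is an input or an iterate of the bracket $g_2$, and $\mu_1$ is the identity. As $\Delta g_2=0$, the derivation $\Delta$ sends this product to $g_j(\lambda_1,\ldots,\lambda_j)$ if $j\geq 2$, and to zero if $j=1$.
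\end{proof}

\section{The Getzler--Kapranov model}

\subsection{Koszul duality}\label{sec: Koszul}

We recall the constructions of \cite{Chi12}. For an $n$-tree $t$ with set of internal edges $E(t)$, consider the cube $[0,1]^{E(t)}\times[0,1]$ of lengths for the internal edges and for the root edge. Let $\bar w(t)$ be its quotient by the locus where some edge has length $1$ or the root edge has length $0$. The bar construction of an operad $P$, in pointed spaces or in $R$-modules, is the coend
\begin{equation}\label{eqn: bar}
BP(n)=\int^{t}\bar w(t)\wedge P(t)
\end{equation}
over the poset of $n$-trees, in which internal edges of length $0$ are contracted. Cutting edges makes $BP$ a cooperad. For $P\in\Op_R$, the \emph{Koszul dual} $KP\in\Op_R$ is the $R$-linear dual $(BP)^\vee$. The corolla gives a natural map
\[\kappa:KP(n)\to\Sigma^{-1}P(n)^\vee,\]
which is an equivalence for $n=2$.

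Let $\Op^f_R\subset\Op_R$ be the full subcategory of operads that are equivalent to $R\wedge P$ for some $P\in\Op_\Sph$ whose components are finite spectra.

\begin{prop}[Ching]\label{prop: Ching}
For such an operad $P$ we have $K(R\wedge P)\simeq R\wedge KP$. The functor $K$ is an anti-equivalence of $\Op^f_R$ with $KK\simeq\id$.
\end{prop}

\begin{proof}
The first claim holds because $B$ commutes with extension of scalars and $BP(n)$ is finite. In \cite[\S\S 2 and 4]{Chi12}, Ching connects $P$ to $KKP$ by a natural zig-zag, which passes through the $W$-construction and the cobar construction of $BP$. He proves that it consists of equivalences if the $P(n)$ are finite spectra. Its arrows are built from maps between cubes and from evaluation maps. They are therefore defined and natural for operads in $R$-modules, and they are compatible with extension of scalars. Hence they are equivalences on $\Op^f_R$.
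\end{proof}

Ching and Salvatore \cite[\S 2]{CS22} define an operad in pointed spaces $S_V$, with an action of $GL(V)$, whose composition maps are homeomorphisms and such that $S_V(I)\simeq S^{V^I/V}$ equivariantly. We put $\Lambda^V=R\wedge S_V$, an object of $\Op_R$ with a $G$-action. It is invertible for $\otimes$, with inverse the aritywise dual $\Lambda^{-V}$. We write $\Lambda^{\pm 2d}$ for the same operads with the \emph{trivial} action; tensoring with $\Lambda^{2d}$ is the $2d$-fold operadic suspension. Restricting \cite[Theorem 1.1]{CS22} from $O(2d)$ to $G$ and extending scalars, we get the following statement.

\begin{theo}[Ching--Salvatore]\label{theo: CS}
There is a $G$-equivariant equivalence of operads $KR[FM]\simeq\Lambda^{-V}\otimes R[FM]$.
\end{theo}

\subsection{Definition}

Let $T(I)$ be the closure of $C(I)/G$ in the product of complex projective spaces $\prod_{S}\mathbb{P}(V^S/V)$, taken over the subsets $S\subset I$ with $|S|\geq 2$. This is a wonderful model in the sense of \cite{DP95}, and $T(n)$ is the variety $T_{d,n}$ of \cite{CGK09}. Formula \eqref{eqn: composition} makes $T$ an operad. For $d=1$ it is the Deligne--Mumford operad, $T(n)=\Mb_{0,n+1}$. The projections from spheres to projective spaces define a map of operads
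\[q:FM\to T,\]
which is $G$-equivariant for the trivial action on $T$.

\begin{defi}
The \emph{Getzler--Kapranov model} over $R$ is the operad $\og^{GK}_R=\Lambda^{2d}\otimes KR[T]$.
\end{defi}

Let $P$ be $FM$ or $T$. We will use the standard stratification of $P(n)$ by trees, in the following form. The composition maps identify the spaces $P(t)$ with compact semialgebraic subsets of $P(n)$. Those for which $t$ has one internal edge are called the faces. A family of faces has a common point only if it is indexed by the internal edges of a tree $t$, and its intersection is then $P(t)$. The union $\partial P(n)$ of the faces is the complement of $C(n)$ if $P=FM$, and of $C(n)/G$ if $P=T$.

For $FM$, the next lemma goes back to Salvatore; see the introduction of \cite{CS22}.

\begin{lemm}\label{lemm: bar}
Let $P$ be $FM$ or $T$. The map $BP_+(n)\to\Sigma\big(P(n)/\partial P(n)\big)$ which forgets the internal lengths and composes the labels is a weak equivalence.
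\end{lemm}

\begin{proof}
Let $WP(n)$ be the space of pairs $(x,\ell)$, where $x\in P(n)$ and $\ell$ gives each face a length in $[0,1]$, this length being zero if the face does not contain $x$. Let $\partial WP(n)$ be the locus where some length is $1$. By the properties above, \eqref{eqn: bar} reads $BP_+(n)=\Sigma(WP(n)/\partial WP(n))$. Shrinking the lengths shows that $WP(n)\to P(n)$ is a homotopy equivalence.

Cover $\partial P(n)$ by the faces, and $\partial WP(n)$ by the loci where a given face has length $1$. The projection respects these covers. Two corresponding intersections are either both empty, or related by the homotopy equivalence $WP(t)\to P(t)$ for some tree $t$. All these spaces are compact and semialgebraic, so both covers consist of subcomplexes for suitable triangulations. It follows that $\partial WP(n)\to\partial P(n)$ is a homotopy equivalence, and so is the map between the quotients.
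\end{proof}

For $d=1$ the lemma gives
\begin{equation}\label{eqn: homology GK}
H_j(\og^{GK}_k(n))\cong H^{2n-3-j}(\Mb_{0,n+1},\partial\Mb_{0,n+1};k)\cong H_{j-1}(\M_{0,n+1};k),
\end{equation}
and $\kappa$ induces the usual map from relative to absolute cohomology.

\section{Comparing the two models}

\subsection{The twisted comparison}

The difference between the two models is measured by the invertible operad
\[\ol=\Lambda^V\otimes\Lambda^{-2d}.\]
Its underlying operad is equivalent to $\one$, but it carries an action of $G$. In arity $2$ this action is that of $R\wedge S^V\wedge S^{-2d}$.

\begin{theo}\label{theo: twisted}
For every $R$ and every $d\geq 1$, there are equivalences of operads
\[KR[T]\simeq(\Lambda^{-V}\otimes R[FM])^{hG}\qquad\text{and}\qquad\og^{GK}_R\simeq(\ol^{-1}\otimes R[FM])^{hG}.\]
\end{theo}

\begin{proof}
Since $q$ is equivariant, it induces a map of operads
\begin{equation}\label{eqn: Kq}
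KR[T]\to(KR[FM])^{hG}.
\end{equation}
In arity $n$, it is obtained by applying $\Map(-,R)$ to the map $BFM_+(n)_{hG}\to BT_+(n)$, whose source is the pointed homotopy orbit space. The maps of Lemma \ref{lemm: bar} commute with $q$ and with $G$, so this is the suspension of
\[\big(FM(n)/\partial FM(n)\big)_{hG}\to T(n)/\partial T(n).\]
The compact Lie group $G$ acts freely on $FM(n)$ and on $\partial FM(n)$. The source is therefore equivalent to the strict quotient, which is the one-point compactification of $C(n)/G$. The map $q$ identifies this quotient with the target. Thus \eqref{eqn: Kq} is an equivalence, and Theorem \ref{theo: CS} gives the first claim. The second follows by tensoring with $\Lambda^{2d}$, which is an autoequivalence of $\Op_R$ and so commutes with homotopy fixed points.
\end{proof}

\subsection{Maps to the commutative operad}

Let $P$ be $\Com$ or a model of $\od_m$ with $m\geq 2$, and choose $\mu\in P(2)$. Evaluation at $\mu$ is a map $\Map_{\Op_R}(R[P],\one)\to\Omega^\infty R$. We denote by $\Map^\times(R[P],\one)$ the preimage of the space of units $GL_1(R)$.

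We need the following theorem of Lurie \cite[Theorem 5.4.4.5]{Lur17}. The forgetful functor identifies unital $\od_m$-algebras with the subcategory of nonunital $\od_m$-algebras whose objects have a unit up to homotopy, and whose morphisms preserve this unit up to homotopy.

\begin{lemm}\label{lemm: units}
Evaluation at $\mu$ is an equivalence $\Map^\times(R[P],\one)\to GL_1(R)$.
\end{lemm}

\begin{proof}
Take first $P=\od_m$. Let $\mathcal{A}$ be the space of nonunital $\od_m$-algebras $A$ in $R$-modules such that $A$ is equivalent to $R$ as a module and the product $A\otimes_RA\to A$ is an equivalence. Since $\one$ is the endomorphism operad of the module $R$, the space $\Map^\times(R[P],\one)$ is the fiber of the forgetful map $\mathcal{A}\to BGL_1(R)$.

If the product on $A\simeq R$ is given by $u\in(\pi_0R)^\times$, then $u^{-1}$ is a unit up to homotopy. Equivalences of algebras preserve such units. By Lurie's theorem, $\mathcal{A}$ is thus the space of unital algebras whose unit $R\to A$ is an equivalence. These are the initial algebras, so $\mathcal{A}$ is contractible.

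Consequently, transporting the standard structure along the automorphisms of the module $R$ gives an equivalence $GL_1(R)\to\Map^\times(R[P],\one)$. Its composite with the evaluation sends $v$ to $v\circ(v^{-1}\otimes v^{-1})$. This is homotopic to the inversion of $GL_1(R)$, which proves the claim for $\od_m$. The case of $\Com$ follows by passing to the limit, because $R[\Com]\simeq\on{colim}_mR[\od_m]$.
\end{proof}

\begin{prop}\label{prop: orientation}
The operad $\ol$ is $G$-equivariantly equivalent to $\one$ with the trivial action if and only if the vector bundle $\gamma^{\oplus d}$ is $R$-orientable.
\end{prop}

\begin{proof}
The composition maps of $\one$ are equivalences. An endomorphism of $\one$ is therefore invertible as soon as it is so in arity $2$, that is, $\on{Aut}(\one)=\Map^\times(\one,\one)$. By Lemma \ref{lemm: units}, the functor from $\Op_R$ to $R$-modules which sends $P$ to $P(2)$ induces an equivalence $B\on{Aut}(\one)\to BGL_1(R)$. Hence the map $BG\to B\on{Aut}(\one)$ classifying $\ol$ is nullhomotopic if and only if the map $BG\to BGL_1(R)$ classifying $R\wedge S^V\wedge S^{-2d}$ is nullhomotopic. The latter condition is the existence of a Thom class for $EG\times_GV=\gamma^{\oplus d}$.
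\end{proof}

\subsection{Equivalence of the two models}

\begin{theo}\label{theo: comparison}
If $\gamma^{\oplus d}$ is $R$-orientable, then the operads $\og^{GK}_R$ and $\og^W_R$ are equivalent. The converse holds if $d=1$ or if $R$ is connective. In particular, for $d=1$ the two models are equivalent if and only if $R$ is complex orientable.
\end{theo}

\begin{proof}
The first claim follows from Theorem \ref{theo: twisted} and Proposition \ref{prop: orientation}. Conversely, assume that we are given an arbitrary equivalence $\og^{GK}_R\simeq\og^W_R$. Put $Y=\ol\otimes KR[FM]$. By Theorem \ref{theo: CS} we have $Y\simeq\Lambda^{-2d}\otimes R[FM]$ equivariantly, so we get an equivalence $KR[T]\simeq Y^{hG}$. Using the map $T\to\Com$, we form the composite
\[\psi:K\one\to KR[T]\simeq Y^{hG}\to Y.\]
By construction, $\psi$ is a homotopy fixed point for the action of $G$ on $\Map_{\Op_R}(K\one,Y)$.

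In arity $2$, the map $\kappa$ gives $K\one(2)\simeq\Sigma^{-1}R$ and $Y(2)\simeq\Sigma^{-1}\Map(FM(2)_+,\ol(2))$. Evaluation at a point $\mu\in FM(2)$ thus defines a map
\[e:\Map_{\Op_R}(K\one,Y)\to\Map_R(R,\ol(2)).\]
Let $Z$ be the preimage under $e$ of the space of equivalences $\on{Iso}(R,\ol(2))$. It is a union of components, so the connected group $G$ preserves it.

We claim that $\psi$ lies in $Z$. Since $FM(2)\to T(2)=\C P^{d-1}$ is a principal $G$-bundle, $\Sigma Y(2)^{hG}$ is the module $\Gamma$ of sections of a local system on $\C P^{d-1}$ with fiber $\ol(2)$. The map $e(\psi)$ is the composite
\[R\to\Map(\C P^{d-1}_+,R)\simeq\Gamma\to\ol(2)\]
of the inclusion of the constants, an equivalence, and the restriction to a point. If $d=1$, all three maps are equivalences. If $R$ is connective, the invertibility of $e(\psi)$ can be tested after extending scalars to $\pi_0R$. The local system then becomes trivial, and the three maps become isomorphisms on $H_0$. This proves the claim. Hence $Z^{hG}$ is not empty.

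Let $c:K\one\to KR[FM]$ be the equivariant map induced by $FM\to\Com$, and consider
\[\on{Iso}(\one,\ol)\xrightarrow{\ a\mapsto a\otimes c\ }Z\xrightarrow{\ e\ }\on{Iso}(R,\ol(2)).\]
The first map is $G$-equivariant. We show that it is an equivalence; for this we may forget the action and identify $\ol$ with $\one$. The composite is then the evaluation map of Lemma \ref{lemm: units} for $\Com$, so it is an equivalence. By Proposition \ref{prop: Ching} and the naturality of $\kappa$, the functor $K$ identifies $\Map^\times(R[FM],\one)$ with $Z$, and the evaluation at $\mu$ with $e$. So $e$ is an equivalence as well, by Lemma \ref{lemm: units} for $FM$.

We conclude that $\on{Iso}(\one,\ol)$ has a homotopy fixed point. Such a point is an equivariant equivalence $\one\simeq\ol$, and Proposition \ref{prop: orientation} finishes the proof.
\end{proof}

\begin{rem}
For $d=1$ and $R=\Sph$, the failure can be checked by hand in arity $2$. If $\sigma$ is the sign representation of $\Sigma_2$, then $\og^W_\Sph(2)\simeq S^1$ and $\og^{GK}_\Sph(2)\simeq S^{2\sigma-1}$. Their homotopy orbits under $\Sigma_2$ are $\Sigma\R P^\infty_+$ and $\Sigma^{-1}\R P^\infty/\R P^1$. The operation $Sq^2$ kills the bottom class of the first spectrum and not that of the second.
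\end{rem}

\begin{rem}
For $d=1$ and $R=\C$, Theorem \ref{theo: comparison} and \cite{DH18} confirm that $\og^{GK}_\C$ is quasi-isomorphic to the model that Getzler and Kapranov define with logarithmic forms.
\end{rem}

\section{Formality}

From now on $d=1$ and $k$ is an ordinary commutative ring. It is complex orientable, so we write $\og_k$ for either model. For $N\geq 2$, the \emph{$N$-truncation} of an operad consists of its components of arity $\leq N$, with the symmetric group actions and the compositions that stay in this range. A dg operad is \emph{formal up to arity $N$} if its $N$-truncation is connected to that of its homology by a zig-zag of quasi-isomorphisms.

\subsection{The action of the symmetric groups}

The bound in our formality theorem comes from the following two observations.

\begin{prop}\label{prop: free}
If a prime $p$ is not invertible in $k$, then $\og_k$ is not formal up to arity $p+2$.
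\end{prop}

\begin{proof}
A $p$-cycle in $\Sigma_{p+2}$ fixes three of the $p+3$ markings. An automorphism of $\mathbb{P}^1$ with three fixed points is the identity, so the group $\Z/p$ generated by this cycle acts freely on $\M_{0,p+3}$. By Proposition \ref{prop: norm}, the homotopy orbits of $\Z/p$ on $\og_k(p+2)$ have the shifted homology of a manifold, which vanishes in large degrees. If $\og_k(p+2)$ were equivariantly quasi-isomorphic to its homology, then the trivial module $kg_{p+2}$ would contribute a direct summand $H_{*-1}(\Z/p;k)$. This is impossible, since $H_i(\Z/p;k)=k/pk\neq 0$ for all odd $i>0$.
\end{proof}

\begin{lemm}\label{lemm: fixed}
Let $N\geq 3$ and let $p\geq N-1$ be a prime. There is a map $\Sigma\Z_p\to\og_{\Z_p}(N)$ in the derived category of $\Z_p[\Sigma_N]$ which sends the generator of the trivial module to $g_N$.
\end{lemm}

\begin{proof}
A Sylow $p$-subgroup $S$ of $\Sigma_N$ is trivial if $N<p$, and is generated by a $p$-cycle if $N$ is $p$ or $p+1$. It fixes a point $x\in\M_{0,N+1}$: in the second case, take the configuration of the $p$-th roots of unity, together with $0$ if $N=p+1$. Then $[\Sigma_N:S]^{-1}\sum_{\tau\in\Sigma_N/S}\tau x$ is an invariant singular $0$-cycle of total multiplicity one. Now apply Proposition \ref{prop: norm}.
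\end{proof}

\subsection{Grading automorphisms}

\begin{prop}\label{prop: Galois}
For every prime $p$ and every $\alpha\in\Z_p^\times$, the object $\og_{\Z_p}$ of $\Op_{\Z_p}$ has an automorphism which acts by $\alpha^j$ on the homology of degree $j$.
\end{prop}

\begin{proof}
Consider the functor $X\mapsto R\Gamma_{\text{\'et}}(X_{\overline{\Q}},\Z_p)^\vee$ on smooth projective varieties over $\Q$. It is symmetric monoidal by the K\"unneth formula, and it carries an action of $\on{Gal}(\overline{\Q}/\Q)$. Artin's comparison theorem identifies it, as a symmetric monoidal functor, with $X\mapsto\Z_p[X(\C)]$. Since $T=\Mb$ is an operad in such varieties, the Galois group acts on the operad $\Z_p[T]$; this is the action used in \cite{CH22}. The cyclotomic character is surjective onto $\Z_p^\times$. We thus find an automorphism of $\Z_p[T]$ which multiplies the fundamental class of the $(n-2)$-dimensional variety $T(n)$ by $\alpha^{2-n}$, for all $n$.

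Applying $\Lambda^2\otimes K(-)$, we get an automorphism of $\og_{\Z_p}$. By \eqref{eqn: homology GK}, the natural map $\kappa$ identifies $H_1(\og_{\Z_p}(n))$ with $H^{2n-4}(T(n);\Z_p)$. Therefore $g_n$ is multiplied by $\alpha^{2-n}$. By Proposition \ref{prop: generators}, the homology of arity $n$ and degree $j$ is spanned by composites of $j$ generators $g_{n_1},\ldots,g_{n_j}$ with $\sum(n_i-1)=n-1$. It is thus multiplied by $\alpha^{j-(n-1)}$. It remains to compose with the automorphism that multiplies arity $n$ by $\alpha^{n-1}$, which exists on every dg operad.
\end{proof}

\subsection{Minimal models}

Fix $N\geq 3$. As $N!$ will not be invertible, we have to resolve the symmetric group actions together with the compositions. Let $\oo$ be the $k$-linear colored operad, with colors $2,\ldots,N$, whose algebras are the $N$-truncated operads. It has a finite basis, given by planar trees with numbered vertices and leaves. Renumbering the vertices is a free action on this basis, so $\oo$ is $\Sigma$-free. Its unary operations form the group rings $k[\Sigma_n]$, whose augmentations define an augmentation of $\oo$.

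Let $\oc$ be the algebraic bar construction of $\oo$ (see \cite{LV12} for the terminology). The part $\oc^{(w)}$ with $w$ bar vertices lies in homological degree $w$. For a family of complexes $A=(A(2),\ldots,A(N))$, let $\oc(A)=\bigoplus_w\oc^{(w)}(A)$ be the cofree conilpotent $\oc$-coalgebra on $A$. Because $\oo$ is $\Sigma$-free, each $\oc^{(w)}(A)$ is a finite sum of tensor products of the $A(n)$, with no coinvariants. Coderivations of $\oc(A)$ and coalgebra maps to $\oc(A)$ correspond bijectively to their projections to $A$. If $A$ is an $\oo$-algebra, we write $\on{Bar}(A)$ for $\oc(A)$ with its bar differential.

Let $H$ be a family of graded modules. The \emph{internal degree} on $\oc(H)$ is the sum of the degrees of the factors in $H$. For a map $f$ between coalgebras of this kind, we write $f_j$ for the component that raises the internal degree by $j$. Coalgebra maps and differentials have components with $j\geq 0$ only. An \emph{isotopy} is a coalgebra automorphism $f$ with $f_0=\id$. The first nonzero component of $f-\id$ is then a coderivation. Conversely, for every coderivation $\theta$ of homological degree $0$ and internal degree $j\geq 1$, there is an isotopy
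\[u_\theta=\id+\theta+(\text{terms of internal degree}>j),\]
namely the one that has the same projection to $H$ as $\id+\theta$.

\begin{defi}
Let $A$ be a cofibrant $\oo$-algebra whose homology $H$ is free over $k$. A \emph{minimal model} of $A$ is a dg $\oc$-coalgebra $(\oc(H),D)$ such that $D_0$ is the differential of $\on{Bar}(H)$, together with maps of dg coalgebras $(\oc(H),D)\rightleftarrows\on{Bar}(A)$ whose linear parts induce the identity of $H$.
\end{defi}

The following is the usual homotopy transfer theorem. We include the argument to show that it needs no denominators.

\begin{lemm}\label{lemm: transfer}
Minimal models exist. A morphism $A\to A'$ in the homotopy category gives a map between any two of their minimal models, whose linear part is the induced map on homology. If $D$ is conjugate to $D_0$ by an isotopy, then $A$ is formal. The same holds with $k[\Sigma_N]$ in place of $\oo$.
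\end{lemm}

\begin{proof}
The complexes $A(n)$ are cofibrant and have free homology, so $A$ is the direct sum of $H$ and of a contractible complex. By the description of $\oc^{(w)}(A)$ above, the complex $\on{Hom}(\oc^{(w)}(A),A)$ is then the direct sum of $\on{Hom}(\oc^{(w)}(H),H)$ and of a contractible complex. For $w\geq 1$, let $m_w$ be the element of this complex obtained by projecting the differential of $\oc(A)$. Assume that $m_1,\ldots,m_{w-1}$ lie in the first summands. The boundary of $m_w$ is expressed in terms of these, so it lies in the first summand too. The second component of $m_w$ is thus a cycle, hence the boundary of some $h$. We remove it by conjugating with the coalgebra automorphism whose projection is $\id_A\pm h$, which does not change $m_1,\ldots,m_{w-1}$. The process stabilizes on each $\oc^{(w)}(A)$. In the limit, the inclusion and the projection $\oc(H)\rightleftarrows\oc(A)$ commute with the differentials, and we have a minimal model.

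For the second claim, represent the morphism by a strict map, apply $\on{Bar}$, and compose with the structure maps of the models. For the third, we have a map $\on{Bar}(H)\to\on{Bar}(A)$ inducing the identity of $H$. Its adjoint is a quasi-isomorphism from the cobar-bar resolution of $H$ to $A$.
\end{proof}

We now take for $A$ a cofibrant replacement of the $N$-truncation of $\og_k$, so that $H$ is the $N$-truncation of $\Grav_k$. An element of $\oc(H)$ of color $n$ has factors in $H(n_1),\ldots,H(n_r)$ with $\sum(n_i-1)=n-1$. By Proposition \ref{prop: generators}, its internal degree lies between $r$ and $n-1$. This has the following consequence.
\begin{itemize}
\item[$(*)$] A color-preserving endomorphism of $\oc(H)$ of internal degree $>N-2$ is zero. One of internal degree $N-2$ is supported on the part of color $N$ and internal degree $1$. This part is $\mathsf{B}\otimes kg_N$, where $\mathsf{B}$ is the bar construction of the algebra $k[\Sigma_N]$.
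\end{itemize}

\begin{prop}\label{prop: p-adic}
Let $k=\Z_p$ with $p\geq N-1$. In any minimal model of $A$, the differential $D$ is conjugate to $D_0$ by an isotopy.
\end{prop}

\begin{proof}
Choose $\alpha\in\Z_p^\times$ which generates $\mathbb{F}_p^\times$. Since $N-3\leq p-2$, the element $\alpha^j-1$ is a unit for $1\leq j\leq N-3$. By Proposition \ref{prop: Galois} and Lemma \ref{lemm: transfer}, the dg coalgebra $(\oc(H),D)$ has an automorphism $f$ such that $f_0$ is multiplication by $\alpha^i$ in internal degree $i$.

We first argue as in \cite{DrH21}. Suppose that $ff_0^{-1}=\id+\varphi+\cdots$, where $\varphi$ is a coderivation of internal degree $j$ with $1\leq j\leq N-3$, and the dots have higher internal degree. For $\theta$ of internal degree $j$ we have
\[u_\theta fu_\theta^{-1}=\big(\id+\varphi+(1-\alpha^j)\theta+\cdots\big)f_0.\]
Take $\theta=\varphi/(\alpha^j-1)$, and conjugate both $f$ and $D$ by $u_\theta$. After doing so for $j=1,\ldots,N-3$, we have $f_j=0$ in this range. The equation $fD=Df$ then gives $(\alpha^j-1)D_j=0$ in the same range. By $(*)$, we are left with
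\[D=D_0+D_{N-2}.\]

The elements of $\oc(H)$ of color $N$ with a single factor in $H$ form a subcomplex $\mathsf{B}\otimes H(N)$. It is a minimal model of the $k[\Sigma_N]$-module $A(N)$. By Lemmas \ref{lemm: fixed} and \ref{lemm: transfer}, there is a map of dg $\mathsf{B}$-comodules
\[s:(\mathsf{B}\otimes kg_N,D_0)\to(\mathsf{B}\otimes H(N),D)\]
such that $s_0$ is the inclusion. In internal degree $N-2$, the equation $Ds=sD_0$ reads
\[D_{N-2}s_0=s_{N-2}D_0-D_0s_{N-2}.\]
Let $\theta$ be the coderivation of $\oc(H)$ whose projection to $H$ is that of $s_{N-2}$, extended by zero. By $(*)$, the map $\theta$ itself is $s_{N-2}$ extended by zero, and the last equation says that $D_{N-2}=[\theta,D_0]$ on all of $\oc(H)$. Using $(*)$ once more, we get $u_\theta D_0u_\theta^{-1}=D_0+[\theta,D_0]=D$.
\end{proof}

\subsection{The gravity operad}

\begin{theo}\label{theo: formality}
Let $k$ be a commutative ring and let $N\geq 2$. The operad $\og_k$ is formal up to arity $N$ if and only if $(N-2)!$ is invertible in $k$.
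\end{theo}

\begin{proof}
If $(N-2)!$ is not invertible, then some prime $p\leq N-2$ is not invertible, and Proposition \ref{prop: free} applies. For the converse, the case $N=2$ is clear because $\M_{0,3}$ is a point. Let $N\geq 3$. By Propositions \ref{prop: norm} and \ref{prop: generators}, both the operad and its homology commute with derived extension of scalars. We may thus assume that $k=\Z[1/(N-2)!]$. The primes that are not invertible in this ring are those with $p\geq N-1$.

Choose a minimal model $(\oc(H),D)$ over $k$, and suppose that $D=D_0+D_j+D_{j+1}+\cdots$ for some $j$ with $1\leq j\leq N-2$. Let $\mathfrak{g}$ be the complex of coderivations of $\oc(H)$ of internal degree $j$, with differential $[D_0,-]$. In each homological degree it is a free $k$-module of finite rank, and its formation commutes with extension of scalars. The equation $D^2=0$ shows that $D_j$ is a cycle of $\mathfrak{g}$.

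Let $p\geq N-1$ be a prime and extend scalars to $\Z_p$. By Proposition \ref{prop: p-adic} we have $D=u^{-1}D_0u$ for an isotopy $u$. Let $\epsilon$ be the coderivation that multiplies each element by its internal degree. It commutes with $D_0$, so the coderivation $u^{-1}\epsilon u=\epsilon+\epsilon_1+\epsilon_2+\cdots$ commutes with $D$. In internal degree $j$ this gives
\[jD_j=[\epsilon,D_j]=[D_0,\epsilon_j].\]
Now $j$ is invertible in $k$. Therefore the class of $D_j$ in the finitely generated $k$-module $H_{-1}(\mathfrak{g})$ vanishes in $H_{-1}(\mathfrak{g})\otimes_k\Z_p$. This holds at every maximal ideal of $k$, so the class is zero.

We can thus write $D_j=[D_0,\theta]$ with $\theta$ defined over $k$. The differential $u_\theta Du_\theta^{-1}$ has no component of internal degree $1,\ldots,j$. By induction on $j$ and by $(*)$, the differential $D$ is conjugate to $D_0$ by an isotopy. We conclude with Lemma \ref{lemm: transfer}.
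\end{proof}

\begin{rem}
In particular, the whole operad $\og_k$ can be formal only if $k$ is a $\Q$-algebra. In that case it is formal by \cite{DH18}. For all other rings, the equivalence of the two models cannot be obtained by comparing each of them with its homology.
\end{rem}

\subsection{The Deligne--Mumford operad}

A \emph{weighting} of a truncated dg operad is a decomposition of each component as a finite direct sum of $\Sigma_n$-stable subcomplexes, indexed by integer weights which add under composition. We will use a standard purity criterion. Assume that there are integers $a,b$ such that the homology of arity $n$ and weight $w$ lies in degree $aw+b(n-1)$. Then the operad is formal. Indeed, this degree is additive under composition, so the canonical truncations $\tau_{\geq aw+b(n-1)}$ form a suboperad, which maps quasi-isomorphically both to the operad and to its homology.

Formula \eqref{eqn: bar} only involves arities $\leq n$, and it is compatible with direct sum decompositions. The functor $K$ therefore makes sense for truncated operads and carries weightings to weightings, the dual of a module of weight $w$ being given weight $-w$. The map $\kappa$ preserves weights. We give $\Lambda^{\pm2}$ weight $0$.

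\begin{theo}\label{theo: DM}
Let $k$ be a commutative ring and let $N\geq 2$. The operad $C_*(\Mb;k)$ is formal up to arity $N$ if and only if $(N-2)!$ is invertible in $k$.
\end{theo}

\begin{proof}
All operads in this proof are $N$-truncated. By Theorem \ref{theo: formality}, we have to show that $k[T]$ is formal if and only if $\og_k$ is. By Keel's theorem \cite{Kee92}, the module $H_*(T(n);k)$ is free and is spanned by the classes of the closed strata. Hence it lies in even degrees, and the operad $H_*(T;k)$ is generated by the fundamental classes of the $T(n)$.

Assume that $k[T]$ is formal, and give $H_{2i}(T;k)$ weight $i$. Then $\Lambda^2\otimes KH_*(T;k)$ is a weighted model of $\og_k$. Since $\kappa$ identifies its homology of arity $n$ and degree $1$ with $H^{2n-4}(T(n);k)$, the class $g_n$ has weight $2-n$. By Proposition \ref{prop: generators}, the homology of arity $n$ and degree $j$ has weight $j-(n-1)$. The purity criterion applies with $a=b=1$.

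Assume now that $\og_k$ is formal, and give the part of degree $j$ of $\Grav_k(n)$ weight $j-(n-1)$. By Proposition \ref{prop: Ching}, the operad $Q=K(\Lambda^{-2}\otimes\Grav_k)$ is a weighted model of $k[T]$. Filter \eqref{eqn: bar} by the number of vertices. A tree with $r$ vertices, labeled by elements of $\Grav_k$ of total degree $j\geq r$, contributes to $Q(n)$ in degree $2(n-1)-r-j$ and in weight $n-1-j$. The degree $2n-4$ occurs only for $r=j=1$, so the fundamental class of $T(n)$ has weight $n-2$. As these classes generate, $H_{2i}(Q)$ has weight $i$. The purity criterion applies with $a=2$ and $b=0$.
\end{proof}

\end{document}
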